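\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}

\begin{document}

\title{Short Proofs for Optimal Reconstruction Codes over Deletion Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Levenshtein's sequence reconstruction problem, a receiver must identify a codeword from several distinct noisy reads. Chrisnata, Kiah and Yaakobi (2020) proved two theorems about binary codes for which two reads of a single-deletion channel suffice. The least redundancy of such a code is $\log_2\log_2 n+\Theta(1)$, and every such code roughly halves the number of reads needed after $t\ge2$ deletions.

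We give short proofs of both theorems. The lower bound on redundancy, with its sharp constant, follows from one recurrence for the largest code size. The exact bound for $t$ deletions follows from sorting common subsequences by their first and last bits. We obtain it under a weaker hypothesis, and with strict inequality in a wider range.
\end{abstract}

\section{Introduction}

DNA-based storage and racetrack memories can supply several noisy copies of a stored word at little cost. Levenshtein \cite{Lev01} asked how many distinct copies are needed to identify the word. When the number of copies is fixed by the device, the question becomes how much redundancy the code must carry \cite{Chee18,Cai22}.

For two reads and one deletion, Chee \emph{et al.}~\cite{Chee18} found codes with $\log_2\log_2 n+O(1)$ redundant bits. The main theorem of Chrisnata, Kiah and Yaakobi \cite{CKY20} says that this is optimal. Their second theorem bounds the number of reads that these codes need when every read suffers $t$ deletions. A journal version of their work appeared as \cite{CKY22}.

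This paper simplifies the proofs of both theorems. For the first, we compare the largest codes of two different lengths, so that no clique cover has to be built or counted. For the second, we bound four sets of common subsequences directly, so that the pairs of words do not have to be classified. The next section states the results and identifies the ideas taken from earlier work.

\section{Preliminaries}

Words are binary and $\log$ is to base two. We write $\bx_{[i,j]}=x_i\cdots x_j$, and a bar denotes complementation. A word is \emph{alternating} if no two adjacent bits are equal. For $\bx$ of length $n$, the ball $\D_t(\bx)$ is the set of its subsequences of length $n-t$. For words of equal length, put
\[
\cS_t(\bx,\by)=\D_t(\bx)\cap\D_t(\by).
\]
The size of this set is unchanged if we swap the two words or reverse both. We reserve the term \emph{shared read} for an element of $\cS_1(\bx,\by)$.

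A code $\C\subseteq\{0,1\}^n$ is an \emph{$(n,N;\D_t)$-reconstruction code} if $|\cS_t(\bx,\by)|<N$ for all distinct $\bx,\by\in\C$. The least redundancy $n-\log|\C|$ of such a code is denoted by $\rho(n,N;\D_t)$. An $(n,2;\D_1)$-reconstruction code is called a \emph{two-read code}.

\subsection{Intersections of Deletion Balls}

Let $D_t(n)$ be the largest value of $|\D_t(\bx)|$, and let $\nu_t(n)$ be the largest value of $|\cS_t(\bx,\by)|$ with $\bx\ne\by$, over words of length $n$. Both are taken to be zero if $t<0$ or $t>n$. As in \cite{CKY20}, we use the classical formulas for these quantities. They are not needed in Section~\ref{sec:one}.

\begin{theorem}[see Levenshtein \cite{Lev01b}]\label{thm:lev}
We have
\begin{align*}
D_t(n)&=\sum_{i=0}^{t}\binom{n-t}{i} &&\text{for }0\le t\le n,\\
\nu_t(n)&=2D_{t-1}(n-2) &&\text{for }1\le t<n.
\end{align*}
\end{theorem}

By Pascal's rule,
\begin{equation}\label{eq:pascal}
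D_t(n)=D_t(n-1)+D_{t-1}(n-2)\quad\text{for }0\le t<n.
\end{equation}

Gabrys and Yaakobi \cite{GY18} bounded $|\cS_t(\bx,\by)|$ for words with no shared read, and \cite{CKY20} treats words with exactly one. Sun and Ge \cite{SG26} recently gave a short and much more general argument, based on maximal common subsequences. It recovers the leading term of the bound in \cite{CKY20} for fixed $t$, but not the exact inequality that we prove here.

\subsection{Two Reads and a Single Deletion}

The lower bound on $\rho(n,2;\D_1)$ is proved in \cite{CKY20} by constructing a clique cover of the confusability graph, counting its cliques, and evaluating a limit. Later lower bounds for related channels use the same method \cite{SG24,BYWY25}. Sun and Ge \cite{SG24} also improved the construction, and thereby showed that $\rho(n,2;\D_1)=\log\log n-1+o(1)$.

Call a pair of words \emph{reduced} if they differ in the first bit and in the last bit. Part (iii) below is known \cite{Cai22}. We include a proof to keep the paper self-contained.

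\begin{lemma}\label{lem:reads}
Let $\bx\ne\by$ have length $n$.
\begin{enumerate}[(i)]
\item Prepending or appending the same bit to both words does not change the number of shared reads.
\item Suppose that the pair is reduced and $n\ge2$. A shared read beginning with $x_1$ equals both $\by_{[2,n]}$ and $\bx_{[1,n-1]}$. The same holds with $\bx$ and $\by$ swapped.
\item There are at most two shared reads. There are exactly two if and only if $\bx=\bu\ba\bv$ and $\by=\bu\overline{\ba}\bv$, where $\ba$ is alternating and has length at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A shared read of $c\bx$ and $c\by$ must begin with $c$, as otherwise it would equal both $\bx$ and $\by$. So it consists of $c$ followed by a shared read of $\bx$ and $\by$, and every such word qualifies. Appending is symmetric.

(ii) The read does not begin with $y_1$, so it is $\by_{[2,n]}$. It then ends with $y_n\ne x_n$, so it is $\bx_{[1,n-1]}$.

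(iii) For words of the stated form, deleting the first or the last bit of $\ba$ gives two distinct shared reads. For the other assertions we may assume, by (i), that the pair is reduced. If $n=1$, the only read is the empty word. If $n\ge2$, then (ii) allows at most two shared reads, and when both exist we have $x_i=y_{i+1}$ and $y_i=x_{i+1}$ for all $i<n$. Starting from $x_1\ne y_1$, this gives $x_i\ne y_i$ for all $i$. Hence $\by=\overline{\bx}$ and $x_{i+1}=y_i\ne x_i$.
\end{proof}

\subsection{Our Contributions}

\begin{itemize}
\item Section~\ref{sec:one} proves the optimality theorem of \cite{CKY20}, in the sharp form known from \cite{CKY22,SG24}.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
\rho(n,N;\D_1)=
\begin{cases}
\log n+O(1), & N=1,\\
\log\log n-1+o(1), & N=2,\\
0, & N\ge3.
\end{cases}
\]
\end{theorem}

The case $N=1$ is Levenshtein's classical theorem on single-deletion-correcting codes \cite{Lev66}, and the case $N\ge3$ is Lemma~\ref{lem:reads}(iii). For $N=2$, the lower bound comes from the recurrence in Lemma~\ref{lem:rec}. The $\ell$ special prefixes used there are taken from \cite{CKY20}.

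\item Section~\ref{sec:many} proves that two words with at most one shared read satisfy
\[
|\cS_t(\bx,\by)|\le D_{t-1}(n-1)+\nu_{t-1}(n-3).
\]
The proof in \cite{CKY20} classifies the pairs with exactly one shared read and treats each type separately. It then uses a description of the words with the largest deletion balls and a four-case induction. We replace these steps by one counting lemma and a two-case induction, with a short supplement for $t=2$. Splitting deletion balls by their end bits and cancelling common bits are standard devices \cite{Lev01b,GY18,CKY20}. The saving comes from applying the split to an arbitrary reduced pair.
\end{itemize}

\section{Optimal Redundancy for $t=1$ and $N=2$}\label{sec:one}

Let $M(n)$ be the largest size of a two-read code of length $n$, with $M(0)=1$. We show that $M(n)\sim 2^{n+1}/\log n$.

\subsection{The Lower Bound on Redundancy}

\begin{lemma}\label{lem:rec}
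For integers $\ell\ge1$ and $n\ge2\ell$,
\[
M(n)\le 2^{n-2\ell}+(4^\ell-\ell)\,M(n-2\ell).
\]
\end{lemma}

\begin{proof}
Let $\C$ be a two-read code of length $n$. For each of the $4^\ell$ words $\bp$ of length $2\ell$, the shortened code $\C_{\bp}=\{\bw:\bp\bw\in\C\}$ is a two-read code, so $|\C_{\bp}|\le M(n-2\ell)$.

Now consider the prefixes $\bp_j=(01)^j(10)^{\ell-j}$ for $1\le j\le\ell$. If $i<j$, then $\bp_j\bw$ is obtained from $\bp_i\bw$ by complementing the alternating substring $(10)^{j-i}$. These two words have two shared reads, so they are not both in $\C$. Hence the $\ell$ sets $\C_{\bp_j}$ are pairwise disjoint, and their sizes add up to at most $2^{n-2\ell}$. Summing $|\C_{\bp}|$ over all $\bp$ gives the result.
\end{proof}

\begin{theorem}\label{thm:lower}
For integers $\ell\ge1$ and $n\ge0$,
\begin{equation}\label{eq:density}
\frac{M(n)}{2^n}\le\frac1\ell+\exp\Big(1-\frac{n}{2\cdot4^\ell}\Big).
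\end{equation}
Consequently, $\rho(n,2;\D_1)\ge\log\log n-1-o(1)$.
\end{theorem}

\begin{proof}
For $n<2\ell$, the right side of \eqref{eq:density} exceeds one. For $n\ge2\ell$, Lemma~\ref{lem:rec} rearranges to
\[
\frac{M(n)}{2^n}-\frac1\ell\le\Big(1-\frac{\ell}{4^\ell}\Big)\Big(\frac{M(n-2\ell)}{2^{n-2\ell}}-\frac1\ell\Big).
\]
Since $0<1-\ell/4^\ell\le\exp(-\ell/4^\ell)$, we obtain \eqref{eq:density} by induction on $n$.

For $n\ge16$, take $\ell=\lfloor\frac12\log(n/\log n)\rfloor$. Then $n/4^\ell\ge\log n\ge\ln n$, so
\[
\frac{M(n)}{2^n}\le\frac1\ell+\frac{e}{\sqrt n}=\frac{2+o(1)}{\log n}.\qedhere
\]
\end{proof}

\subsection{A Matching Construction}

The next bound is due to Sun and Ge \cite{SG24}, and we prove it only for completeness. As in \cite{Chee18,Cai22}, the code forbids long alternating substrings and restricts a checksum.

\begin{proposition}\label{prop:upper}
We have $\rho(n,2;\D_1)\le\log\log n-1+o(1)$.
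\end{proposition}

\begin{proof}
Let $P=\lceil\log(n\log n)\rceil$, and let $\cA$ be the set of words of length $n$ with no alternating substring of length $P+1$. By the union bound,
\[
|\cA|\ge2^n(1-n2^{-P})\ge2^n(1-1/\log n).
\]
Let $h(\bx)$ be the Hamming distance from $\bx$ to $0101\cdots$. For each residue $c$ modulo $P+2$, set
\[
\C(c)=\{\bx\in\cA: h(\bx)\equiv c\text{ or }c+1 \pmod{P+2}\}.
\]
On an alternating substring, $\bx$ agrees with $0101\cdots$ everywhere or nowhere. Complementing such a substring of length $d$ therefore changes $h$ by $\pm d$. If $2\le d\le P$, then $d\not\equiv0,\pm1\pmod{P+2}$. By Lemma~\ref{lem:reads}(iii), each $\C(c)$ is a two-read code. Every word of $\cA$ lies in two of these codes, so one of them has size at least $2|\cA|/(P+2)=(2-o(1))2^n/\log n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The last theorem of Section~III in the arXiv version of \cite{CKY20} prints the bound on $\log|\C|$ with constant term $\log(1-\epsilon)$. This is a misprint, as Proposition~\ref{prop:upper} shows. The argument there gives the constant term $1-\log(1-\epsilon)$, which is the bound of Theorem~\ref{thm:lower} in the limit $\epsilon\to0$.
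\end{remark}

\section{Two-Read Codes under $t\ge2$ Deletions}\label{sec:many}

Put $N_t(n)=D_{t-1}(n-1)+\nu_{t-1}(n-3)$. For $2\le t\le n-3$, Theorem~\ref{thm:lev} gives
\begin{equation}\label{eq:N}
N_t(n)=D_{t-1}(n-1)+2D_{t-2}(n-5).
\end{equation}
In particular, $N_2(n)=n+1$ for $n\ge5$.

\begin{theorem}\label{thm:many}
Let $n\ge6$ and $t\ge2$. If two distinct words $\bx,\by$ of length $n$ have at most one shared read, then
\[
|\cS_t(\bx,\by)|\le N_t(n).
\]
The inequality is strict whenever $t\le n-3$.
\end{theorem}

The statement in \cite{CKY20} assumes exactly one shared read and asserts strictness for $t<n/2$. It is contained in Theorem~\ref{thm:many}, because $n/2\le n-3$. Together with Proposition~\ref{prop:upper}, the theorem has the following consequence for codes.

\begin{corollary}
For $n\ge6$ and $t\ge2$, every two-read code of length $n$ is an $(n,N_t(n)+1;\D_t)$-reconstruction code. Hence $\rho(n,N_t(n)+1;\D_t)\le\log\log n-1+o(1)$.
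\end{corollary}

For fixed $t$ we have $N_t(n)=n^{t-1}/(t-1)!+O(n^{t-2})$, which is asymptotically half of $\nu_t(n)$.

Section~\ref{sec:four} contains the count for reduced pairs. Section~\ref{sec:two} settles $t=2$, and Section~\ref{sec:proof} passes to all $t$ by cancelling common bits.

\subsection{Sorting by the First and Last Bits}\label{sec:four}

Fix a reduced pair $\bx,\by$ of length $n$, and let $2\le t\le n-3$. Let $\cS^\alpha_\beta$ be the set of words in $\cS_t(\bx,\by)$ that begin with $\alpha$ and end with $\beta$. Of these four classes, we call $\cS^{x_1}_{x_n}$ and $\cS^{y_1}_{y_n}$ \emph{pure}, and we call $\cS^{x_1}_{y_n}$ and $\cS^{y_1}_{x_n}$ \emph{mixed}.

\begin{lemma}\label{lem:four}
A pure class has at most $D_{t-2}(n-4)$ words. A mixed class $\cS^\alpha_\beta$ has at most $D_{t-1}(n-3)$ words, and at most $\nu_{t-1}(n-3)$ words if no shared read begins with $\alpha$.
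\end{lemma}

\begin{proof}
Assume that $\cS^\alpha_\beta$ is nonempty. Let $\bx'$ be the part of $\bx$ strictly between its first $\alpha$ and its last $\beta$, and define $\by'$ likewise. The class consists of the words $\alpha\bw\beta$, where $\bw$ is a common subsequence of $\bx'$ and $\by'$ of length $n-t-2$.

For a pure class, one of $\bx,\by$ neither begins with $\alpha$ nor ends with $\beta$. So one of $\bx',\by'$ has length at most $n-4$, which gives the first bound.

For a mixed class, each of $\bx,\by$ has the wrong bit at one end. So both $\bx'$ and $\by'$ have length at most $n-3$, which gives the second bound. If they are equal and have length $n-3$, then $\alpha\bx'\beta$ is a shared read. Otherwise, by appending bits where necessary, we can extend them to two distinct words of length $n-3$. This gives the third bound.
\end{proof}

Suppose that there is at most one shared read. The two mixed classes have different first bits, so the third bound applies to at least one of them. Adding the four bounds and using \eqref{eq:pascal} to expand $D_{t-1}(n-1)$ twice, we get
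\begin{align}
|\cS_t(\bx,\by)|&\le D_{t-1}(n-3)+2D_{t-2}(n-4)+\nu_{t-1}(n-3)\notag\\
&=N_t(n)-D_{t-3}(n-5).\label{eq:reduced}
\end{align}
This proves Theorem~\ref{thm:many} for reduced pairs with $3\le t\le n-3$, since $D_{t-3}(n-5)\ge1$ in that range.

\subsection{The Case $t=2$}\label{sec:two}

The first bound below is known \cite{GY18}, and the second is the case $t=2$ of the theorem in \cite{CKY20}.

\begin{lemma}\label{lem:two}
Let $\bx\ne\by$ have length $n\ge4$. Then $|\cS_2(\bx,\by)|$ is at most $6$ if there is no shared read, and at most $n$ if there is exactly one.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=4$ there are only four words of length $n-2$, so let $n\ge5$.

If the pair is not reduced, we may assume by reversal that $\bx=c\bx'$ and $\by=c\by'$. The words of $\cS_2(\bx,\by)$ that begin with $c$ correspond to those of $\cS_2(\bx',\by')$, and the others are shared reads of $\bx'$ and $\by'$. Both bounds now follow from Lemma~\ref{lem:reads}(i) and the induction hypothesis.

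Let the pair be reduced. With no shared read, Lemma~\ref{lem:four} gives the bound $1+1+2+2=6$. With exactly one shared read $\bz$, we may assume that $\bz$ begins with $y_1$. Lemma~\ref{lem:reads}(ii) then gives $\bx=x_1\bz$ and $\by=\bz y_n$. Hence every word of $\cS_2(\bx,\by)$ outside $\cS^{x_1}_{y_n}$ lies in $\D_1(\bz)$, while $|\cS^{x_1}_{y_n}|\le2$ by Lemma~\ref{lem:four}.

Finally, $\bz$ begins with $y_1\ne x_1$ and ends with $x_n\ne y_n$. If it were alternating, then $\bx$ and $\by$ would be the two alternating words of length $n$, which have two shared reads. So $\bz$ has at most $n-2$ runs, and therefore $|\D_1(\bz)|\le n-2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}\label{sec:proof}

The case $t>n$ is trivial. If $n-2\le t\le n$, then $t-1\ge n-t$, so $D_{t-1}(n-1)=2^{n-t}$ counts all words of length $n-t$ and the bound holds. If $t=2$, Lemma~\ref{lem:two} gives $|\cS_2(\bx,\by)|\le n<N_2(n)$.

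It remains to prove the strict inequality for $3\le t\le n-3$, and we do so by induction on $n$. If $t=n-3$, there are eight words of length $n-t$, while \eqref{eq:N} gives $N_t(n)\ge7+2$. So let $t\le n-4$. Reduced pairs are covered by \eqref{eq:reduced}. By reversal, we may therefore assume that $\bx$ and $\by$ begin with the same bit $c$. By Lemma~\ref{lem:reads}(i), cancelling common bits leaves a pair with at most one shared read.

The words of $\cS_t(\bx,\by)$ that begin with $c$ correspond to those of $\cS_t(\bx_{[2,n]},\by_{[2,n]})$. By induction, there are fewer than $N_t(n-1)$ of them. We claim that at most $N_{t-1}(n-2)$ words have the form $\overline c\bw$.

\begin{itemize}
\item If both $\bx$ and $\by$ begin with $c\overline c$, then $\bw$ lies in $\cS_{t-1}(\bx_{[3,n]},\by_{[3,n]})$. For $t\ge4$, the claim follows by induction. For $t=3$, it follows from Lemma~\ref{lem:two}, because $\max\{6,n-2\}\le n-1=N_2(n-2)$ when $n\ge7$.
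\item Otherwise one of the words, say $\bx$, begins with $cc$. Then $\bw\in\D_{t-2}(\bx_{[4,n]})$, and this ball has size at most $D_{t-2}(n-3)\le N_{t-1}(n-2)$.
\end{itemize}

Since $t\le n-4$, the identity \eqref{eq:pascal} applies to both terms of \eqref{eq:N}. We conclude that
\[
|\cS_t(\bx,\by)|<N_t(n-1)+N_{t-1}(n-2)=N_t(n).
\]
This completes the proof. \hfill$\square$

\end{document}
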